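# Nonlinear Stability of Singularity-free Cosmological Solutions in Non-projectable Hořava–Lifshitz Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the open Friedmann–Lemaître–Robertson–Walker (FLRW) bounces of the minimally extended non-projectable Hořava–Lifshitz (HL) theory without a cosmological constant are globally stable under the full nonlinear field equations. No symmetry is imposed on the perturbations, and space may be $\mathbb H^3$ or any closed hyperbolic manifold. Every sufficiently small perturbation develops into a spacetime that bounces once, has bounded curvature and is causally geodesically complete in both time directions. The perturbation decays as $1/a$, where $a$ is the scale factor. We require only $\lambda>1$ and strict positivity of the two flat-space dispersion relations. If either relation is negative at some momentum, the bounce is already unstable at linear order.

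## I. Introduction

The singularity theorems imply that a universe governed by general relativity and ordinary matter is generically incomplete [1]. Because these theorems assume no symmetry, a convincing alternative must avoid the singularity for an open set of inhomogeneous initial data. This is a demanding requirement. In large classes of scalar–tensor theories, nonsingular cosmologies fail even the test of linear stability [2].

HL gravity [3] adds spatial derivatives of up to sixth order to the action. In a curved FLRW universe these terms can produce a bounce [4], and the vacuum solutions were classified in Ref. [5]. In the projectable theory the scalar graviton has an infrared gradient instability, which spoils the bounces without a cosmological constant [6]; see Ref. [7] for its current status. The non-projectable extension of Blas, Pujolàs and Sibiryakov [8] removes this instability in flat space.

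The work closest to ours is that of Fukushima, Misonoh, Miyashita and Sato [9]. They derived the quadratic action around non-flat FLRW backgrounds in a minimal non-projectable model. By following sample modes numerically, they found stable examples, among them bounces with $\Lambda=0$ that connect two Milne phases. They also found that perturbations are amplified near the bounce, and they left the backreaction as an open question.

Nonlinear studies of HL bounces have treated homogeneous models [10], and inhomogeneous bounces have been simulated in other theories [11]. In general relativity, Andersson and Moncrief proved that the compact Milne universe is stable to the future [12], a result later extended to include matter [13]. Those proofs concern second-order equations and do not pass through a bounce. We have not found a nonlinear stability result for the solutions of Ref. [9] in the literature.

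Here we prove one for every bounce with $\Lambda=0$, under explicit conditions on the couplings that are sharp up to borderline cases. The result includes all modes and their backreaction, over the entire history of the universe.

We use several known ideas. The Hamiltonian formulation, with the lapse constraint written as a linear equation for $\sqrt N$, is taken from Donnelly and Jacobson [14]. The reduction to an unconstrained system is in the spirit of Fischer and Moncrief [15]. Measuring regularity by powers of the linearized operator goes back to Kato [16], and our bounded weight is analogous to that of Alinhac [17]. The new difficulty is uniformity in time, since each mode passes from the $z=3$ regime to the $z=1$ regime at a different moment.

Section II specifies the theory and Sec. III the backgrounds. Section IV solves the constraints and computes the quadratic Hamiltonian. Section V states and proves the stability and instability theorems, and Sec. VI discusses their scope. The appendices treat the gauge conditions and the construction of solutions.

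## II. Minimally extended non-projectable theory

We use the action of Ref. [9] with $\Lambda=0$, in units where the Lorentz-violating scale is one:

$$
S=\frac12\int dt\,d^3x\,N\sqrt g\left(\mathcal K_{ij}\mathcal K^{ij}-\lambda\mathcal K^2+\mathcal R-\mathcal V_2-\mathcal V_3+\varsigma\,\Phi_i\Phi^i\right).\tag{2.1}
$$

Here $\mathcal K_{ij}$ and $\mathcal R_{ij}$ are the extrinsic and Ricci curvatures of the slices, $\Phi_i=\nabla_i\ln N$, and

$$
\begin{aligned}
\mathcal V_2&=g_2\mathcal R^2+g_3\mathcal R^i{}_j\mathcal R^j{}_i,\\
\mathcal V_3&=g_4\mathcal R^3+g_5\mathcal R\,\mathcal R^i{}_j\mathcal R^j{}_i+g_6\mathcal R^i{}_j\mathcal R^j{}_k\mathcal R^k{}_i+g_7\mathcal R\nabla^2\mathcal R+g_8\nabla_i\mathcal R_{jk}\nabla^i\mathcal R^{jk}.
\end{aligned}
$$

The action is invariant under time-dependent spatial diffeomorphisms and under reparametrizations of time. We write $\kappa=3\lambda-1$.

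In flat space, tensor and scalar gravitons of squared momentum $x$ have squared frequencies $xP_T(x)$ and $(\lambda-1)xP_S(x)/\kappa$, where

$$
P_T=1+g_3x+g_8x^2,\qquad P_S=\frac{2-\varsigma}{\varsigma}+(8g_2+3g_3)x+(3g_8-8g_7)x^2.\tag{2.2}
$$

Our stability assumption is that $\lambda>1$ and that both polynomials are bounded below by a positive multiple of $(1+x)^2$ for $x\ge0$. Explicitly,

$$
\begin{gathered}
\lambda>1,\qquad 0<\varsigma<2,\qquad g_8>0,\qquad 3g_8>8g_7,\\
g_3>-2\sqrt{g_8},\qquad 8g_2+3g_3>-2\sqrt{(2-\varsigma)(3g_8-8g_7)/\varsigma}.
\end{gathered}\tag{2.3}
$$

## III. Background solutions

Let $(\Sigma,\gamma)$ be $\mathbb H^3$ or a closed connected hyperbolic three-manifold, of sectional curvature $-1$. The background metric is $a^2(-d\tau^2+\gamma)$. A prime denotes $d/d\tau$, and we set $\epsilon=1/a$ and $\mathfrak h=a'/a$. The Friedmann equation is

$$
3\kappa\mathfrak h^2=v:=6+2g_r\epsilon^2-2g_s\epsilon^4,\tag{3.1}
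$$

with $g_r=6(3g_2+g_3)$ and $g_s=12(9g_4+3g_5+g_6)$.

A bounce exists when $3a^4+g_ra^2-g_s$ has a simple largest positive root $a_T$, that is, when

$$
g_s>0,\qquad\text{or}\qquad g_r<0\ \text{ and }\ g_r^2+12g_s>0.\tag{3.2}
$$

These are the solutions $\mathcal B^{[0;-1]}$ and the bouncing branch of $\mathcal B^{[0;-1]}_{\rm BC}$ in Ref. [9]. We place the bounce at $\tau=0$, so that $a$ is even.

Differentiating (3.1) gives two useful combinations:

$$
\sigma:=2\kappa(\mathfrak h^2-\mathfrak h')=4+\tfrac83g_r\epsilon^2-4g_s\epsilon^4,\qquad
d:=\kappa(\mathfrak h'+2\mathfrak h^2)=4+\tfrac23g_r\epsilon^2.\tag{3.3}
$$

Since $6a_T^2+g_r=\sqrt{g_r^2+12g_s}>0$, the function $d$ has a positive lower bound. In particular $\mathfrak h'(0)>0$.

Below, $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that depend only on the couplings, on $\Sigma$ and on the Sobolev order. They never depend on time or on the mode. With $\mathfrak h_\infty=\sqrt{2/\kappa}$, Eq. (3.1) gives

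$$
a\asymp e^{\mathfrak h_\infty|\tau|},\qquad |\mathfrak h|=\mathfrak h_\infty+O(\epsilon^2),\qquad \mathfrak h'=O(\epsilon^2).\tag{3.4}
$$

## IV. Perturbation analysis to all orders

### A. Exact action

Let $\pi^{ij}=\sqrt g(\mathcal K^{ij}-\lambda\mathcal Kg^{ij})$. We define perturbations $(h,w,\alpha,\beta)$, without approximation, by

$$
g_{ij}=a^2\hat g_{ij},\quad \hat g=\gamma+h,\quad N=a\psi^2,\quad \psi=1+\alpha,\quad N^i=\beta^i,\quad
\pi^{ij}=\sqrt\gamma\,(w^{ij}-\kappa\mathfrak h\mu\hat g^{ij}),\tag{4.1}
$$

where $\mu=\sqrt{\hat g}/\sqrt\gamma$. Spatial integrals and the $L^2$ product $\langle\cdot,\cdot\rangle$ refer to $\gamma$.

Insert (4.1) into the first-order form of (2.1) and integrate the term containing $\mu'$ by parts. This gives

$$
S=\frac12\int d\tau\,a^2\big(\langle w,h'\rangle-I\big),\tag{4.2}
$$

$$
I=\int\Big[\frac{\psi^2}{\mu}Q(w)+2\mathfrak h(\psi^2-1)\operatorname{tr}w+\psi^2\mu(\hat V-v)+\sigma\mu-4\varsigma\mu|\nabla\alpha|^2+w^{ij}(\mathcal L_\beta\hat g)_{ij}\Big].\tag{4.3}
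$$

Here $Q(w)=|w|^2-(\lambda/\kappa)(\operatorname{tr}w)^2$ and $\hat V=-\mathcal R+\epsilon^2\mathcal V_2+\epsilon^4\mathcal V_3$. Contractions and curvatures inside the bracket are those of $\hat g$.

By (3.1) and (3.3), the part of the integrand linear in the perturbations is a divergence. We subtract it and the constant term. This leaves the field equations unchanged and makes $I$ finite on $\mathbb H^3$.

### B. Gauge fixing

From now on $\nabla$ is the connection of $\gamma$. The operator $\mathbb L\xi=\mathcal L_\xi\gamma-\frac23(\operatorname{div}\xi)\gamma$ obeys

$$
\|\mathbb L\xi\|^2=2\|\nabla\xi\|^2+\tfrac23\|\operatorname{div}\xi\|^2+4\|\xi\|^2.\tag{4.4}
$$

Hence the elliptic operator $\operatorname{div}\mathbb L:H^{m+2}\to H^m$ is invertible. Symmetric tensors therefore split orthogonally as

$$
\mathcal S\oplus\operatorname{im}\mathbb L\oplus\mathbb R\gamma,
$$

where the last summand occurs only for closed $\Sigma$. The space $\mathcal S$ consists of transverse traceless (TT) tensors and tensors $f\gamma$, with $f$ of zero mean in the closed case.

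We impose the gauge

$$
h=q+\rho\gamma,\qquad w=p+\mathbb L\xi+\tfrac32\kappa\mathfrak h\rho\,\gamma,\qquad q,p\in\mathcal S,\tag{4.5}
$$

where $\rho=\rho(\tau)$. On $\mathbb H^3$ we set $\rho=0$, and the decay of $\alpha$ fixes the time. Appendix A shows that all nearby data can be put in this gauge.

After one integration by parts, the action becomes

$$
S=\frac12\int d\tau\,a^2\big(\langle p,q'\rangle-\bar I\big),\qquad \bar I=I+\tfrac94d\,\rho^2\operatorname{Vol}\Sigma.\tag{4.6}
$$

The last term is absent on $\mathbb H^3$. The variables $(\xi,\beta,\alpha,\rho)$ now appear without time derivatives.

### C. Solving the constraints

Define an operator $\nu$ on $\mathcal S$ by $\nu^2=-\nabla^2$ on scalars and $\nu^2=-\nabla^2-2$ on TT tensors. It is bounded below by a positive constant. For scalars this is the spectral gap of $\Sigma$. For TT tensors,

$$
0\le\tfrac12\|\nabla_kh_{ij}-\nabla_ih_{kj}\|^2=\|\nabla h\|^2-3\|h\|^2,
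$$

so $\nu^2\ge1$. We use the same letter for a point of the spectrum.

Set $x=\epsilon^2\nu^2$ and $\Omega=\nu(1+x)$. Let $X^j$ be the space of pairs in $\mathcal S$ with the time-dependent norm

$$
\|(q,p)\|_j^2=\|\Omega^{j+1}q\|^2+\|\Omega^jp\|^2.
$$

We also use the spaces $H^{m,n}$ with norm $\|f\|_{H^m}+\epsilon^n\|f\|_{H^{m+n}}$. For $j\ge0$, the norm of $X^j$ is uniformly equivalent to that of $H^{j+1,2j+2}\times H^{j,2j}$.

The maps $\nabla:H^{m+1,n}\to H^{m,n}$ and $\epsilon\nabla:H^{m,n+1}\to H^{m,n}$ are uniformly bounded. For $m\ge2$, the spaces $H^{m,n}$ are algebras with uniform constants, by the Moser inequality

$$
\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}.
$$

**Lemma 1.** *Fix $j\ge3$. For $(q,p)$ in a ball of $X^j$ whose radius is independent of $\tau$, the functional $\bar I$ has a unique small stationary point*

$$
(\xi,\beta,\alpha,\rho)\in(H^{j+1,2j})^3\times\mathbb R.
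$$

*Let $I_{\rm red}(\tau,q,p)$ be the stationary value. Its Hamiltonian vector field takes values in $X^{j-1}$. The stationary point and the vector field vanish at the origin and are smooth in $(\tau,q,p)$, with derivatives of each order bounded uniformly in $\tau$.*

*Proof.* In these spaces $h\in H^{j+1,2j+2}$ and $w\in H^{j,2j}$. We first show that

$$
\frac{\delta I}{\delta h}\in H^{j-1,2j-2},\qquad \frac{\delta I}{\delta w}\in H^{j,2j},\qquad \frac{\delta I}{\delta\alpha},\ \frac{\delta I}{\delta\beta}\in H^{j-1,2j}.\tag{4.7}
$$

Consider the part of $\hat V$ with $2z$ derivatives, $z=1,2,3$. It contributes $\epsilon^{2z-2}$ times monomials with at most $2z$ derivatives and coefficients analytic in $h$. There are thus enough powers of $\epsilon$ to attach $\epsilon^{i-2}$ to each factor that carries $i>2$ derivatives.

No metric factor in $\hat V$ carries more than four derivatives. In $\delta I/\delta h$, a factor $h$ therefore carries at most six derivatives and a factor $\alpha$ at most four. Each factor then lies in $H^{j-1,2j-2}$.

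In $\delta I/\delta\alpha$, a factor $h$ carries at most four derivatives and a factor $\alpha$ at most two. Each factor then lies in $H^{j-1,2j}$.

All remaining terms have at most one derivative on each factor, and $w$ is undifferentiated in $\delta I/\delta w$. The algebra property proves (4.7), together with uniform bounds on the derivatives of these maps. Differentiation in $\tau$, with the norms held fixed, preserves each power of $\epsilon$ and so obeys the same bounds.

Now linearize the stationarity conditions for $\beta$, $\xi$, $\alpha$ and $\rho$ in the auxiliary variables, at the origin. Up to constant factors, the results are

$$
\operatorname{div}\mathbb L\xi,\qquad \operatorname{div}\mathbb L(2\xi+\beta),\qquad 8\varsigma\nabla^2\alpha+6d\rho,\qquad 6d\!\int\!\alpha+O(1)\rho.\tag{4.8}
$$

The first two determine $\xi$ and $\beta$. In the closed case, the third determines $\rho$ and the nonconstant part of $\alpha$, and the fourth determines the mean of $\alpha$. On $\mathbb H^3$ the fourth is absent and $\nabla^2$ is invertible.

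Since $d$ is bounded below, the inverse is uniformly bounded from $(H^{j-1,2j})^3\times\mathbb R$ to $(H^{j+1,2j})^3\times\mathbb R$. The implicit function theorem therefore applies with uniform constants.

By stationarity, the vector field of $I_{\rm red}$ is the projection of $(\delta I/\delta w,-\delta I/\delta h)$ onto $\mathcal S\times\mathcal S$. This lies in $X^{j-1}$ by (4.7). ∎

Appendix A shows that small solutions of the reduced system satisfy all the field equations, including those omitted by gauge fixing.

We remove the expected decay by setting $Z=a(q,p)$. The action is then canonical, with Hamiltonian

$$
\mathsf H(\tau,Z)=a^2I_{\rm red}(\tau,q,p)+\mathfrak h\,a^2\langle p,q\rangle.
$$

Its equations take the form

$$
Z'=L(\tau)Z+\mathcal N(\tau,Z),\qquad \mathcal N=\epsilon^{-1}G(\tau,\epsilon Z).\tag{4.9}
$$

Here $L$ is linear, and $G$ is the nonlinear part of the vector field of Lemma 1.

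### D. Quadratic Hamiltonian

On each scalar or tensor mode, the quadratic part of $\mathsf H$ has the form

$$
\mathsf H_2=\mathsf A\,\mathsf p^2+2\mathsf B\,\mathsf p\mathsf q+\mathsf C\,\mathsf q^2,
$$

where $(\mathsf q,\mathsf p)$ are the amplitudes of $Z$.

The potential $\int\mu(\hat V-v+\sigma)$ is stationary at $\gamma$ for every $\epsilon$. Its second variation is an invariant differential operator, and so reduces to a polynomial in $\nu^2$ in each sector. The term without $\epsilon$ is that of general relativity. The $\epsilon^2$ and $\epsilon^4$ terms have degrees two and three in $\nu^2$, with the same leading coefficients as in flat space.

**Tensor perturbations.** These do not source the auxiliary variables at linear order. Hence

$$
\mathsf A=1,\qquad \mathsf B=\tfrac12\mathfrak h,\qquad \mathsf C=\tfrac14\nu^2P_T(x)+O\big(x(1+x)\big).\tag{4.10}
$$

**Scalar perturbations.** Write $q=2\zeta\gamma$ and $p=u\gamma/6$, so that $\langle p,q'\rangle=\int u\zeta'$. The momentum constraint $\operatorname{div}w=0$ gives

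$$
\mathbb L\xi=\frac{(\nabla_i\nabla_j-\frac13\gamma_{ij}\nabla^2)u}{4(\nu^2+3)},\qquad
\int Q=\frac{(\lambda-1)\nu^2-2}{8\kappa(\nu^2+3)}\,u^2 .
$$

From $\delta\mathcal R=4(\nu^2+3)\zeta$ we obtain

$$
\delta\hat V=-4(\nu^2+3)m\zeta,\qquad m=\tfrac14\sigma-6g_7\epsilon^4\nu^2.
$$

The lapse terms are $2\alpha(\mathfrak hu+\delta\hat V)-4\varsigma\nu^2\alpha^2$, with stationary value $(\mathfrak hu+\delta\hat V)^2/(4\varsigma\nu^2)$. Adding the potential gives

$$
\begin{aligned}
\mathsf A&=\frac{(\lambda-1)\nu^2-2}{8\kappa(\nu^2+3)}+\frac{\mathfrak h^2}{4\varsigma\nu^2},\qquad\quad
\mathsf B=\frac{\mathfrak h}{2}-\frac{\mathfrak h(\nu^2+3)m}{\varsigma\nu^2},\\
\mathsf C&=\frac{4(\nu^2+3)^2m^2}{\varsigma\nu^2}-2(\nu^2+3)+2\nu^2\big[(8g_2+3g_3)x+(3g_8-8g_7)x^2\big]+O\big(x(1+x)\big).
\end{aligned}\tag{4.11}
$$

The remainders in (4.10) and (4.11) are polynomials in $\epsilon^2$ and $\nu^2$, so their time derivatives obey the same bounds. As a check, $1/\mathsf A$ is proportional to the kinetic coefficient $\mathcal F_{(Q)}$ of Ref. [9].

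## V. Stability analysis

**Theorem 1.** *Assume (2.3) and (3.2), and fix an integer $k\ge5$. There are constants $\delta_0,M>0$ with the following property. Take any time $\tau_0$ and any data $(g,\pi,N)$ satisfying the constraints. Let $\delta$ be the $H^{3k+8}$ norm of the corresponding fields $(h,w,\alpha)$ at $\tau_0$, and suppose that*

$$
\delta_1:=\big(a(\tau_0)/a_T\big)^M\delta\le\delta_0.\tag{5.1}
$$

*Then, after a spatial diffeomorphism and a relabelling of time, the data extend to a classical solution of the full field equations on $\mathbb R\times\Sigma$. It is unique among small solutions in the gauge (4.5). Moreover:*

1. *$\|(h,w,\alpha,\beta)\|_{H^k}\lesssim\delta_1/a(\tau)$ for all $\tau\in\mathbb R$.*
2. *The mean curvature $\mathcal K$ changes sign exactly once on each curve normal to the foliation.*
3. *The spacetime Riemann tensor is $O(a^{-2})$ in orthonormal frames adapted to the foliation.*
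4. *Every timelike or null geodesic is complete to the past and to the future.*

The initial slice may lie anywhere in the contracting phase. By Lemma 1, the admissible data are parametrized by freely chosen small pairs $(q,p)$, which describe the two tensor polarizations and the scalar graviton.

The equations are invariant under time reversal. It therefore suffices to prove the late-time estimates for $\tau\ge0$.

### A. Linear estimates, uniformly in the mode

We first show that $\mathsf H_2$ is positive except on a bounded range of modes and times.

*High modes.* In both sectors, $\mathsf A\lesssim1$, $|\mathsf B|\lesssim1+x=\Omega/\nu$ and $|\mathsf C|\lesssim\Omega^2$. For scalars, the relations $m^2\ge2m-1$ and $m=1+O(\epsilon^2(1+x))$ give

$$
\mathsf C\ge2\nu^2P_S(x)-O\big((1+x)^2\big).
$$

By (2.3), there is thus a $\nu_*$ such that $\mathsf H_2\asymp\mathsf p^2+\Omega^2\mathsf q^2$ for all $\nu\ge\nu_*$ and all times.

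*Low modes.* For $\nu\le\nu_*$ the coefficients converge uniformly as $\tau\to\pm\infty$. In the limit $\mathsf C>0$, and substituting $m=1$ and $\mathfrak h^2=2/\kappa$ gives

$$
4(\mathsf A\mathsf C-\mathsf B^2)=
\begin{cases}
\nu^2-2/\kappa&\text{(tensor)},\\[3pt]
\dfrac{(\lambda-1)\big[(2-\varsigma)\nu^2+6\big]}{\kappa\varsigma}&\text{(scalar)}.
\end{cases}\tag{5.2}
$$

Both values are positive, since $\kappa>2$ and tensor modes have $\nu^2\ge1$.

Consequently, for a sufficiently large constant $M_0$,

$$
\mathsf H_2^+:=\mathsf H_2+M_0\epsilon^2\,\mathbf 1_{\nu\le\nu_*}(\mathsf p^2+\mathsf q^2)\asymp\mathsf p^2+\Omega^2\mathsf q^2\tag{5.3}
$$

for all modes and times. Let $L_+$ be the vector field of $\mathsf H_2^+$, and write $L=L_++L_0$. The operator $L_0$ is $O(\epsilon^2)$ and acts only on $\nu\le\nu_*$.

On each mode $L_+^2=-\omega^2$, where $\omega^2$ is four times the determinant of $\mathsf H_2^+$. Thus $\omega\asymp\Omega$ and $\mathsf H_2^+(L_+Z)=\omega^2\mathsf H_2^+(Z)$.

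Next we estimate time derivatives. Equations (4.10) and (4.11) give

$$
\mathsf A'=O(\epsilon^2),\qquad \mathsf B'=O\big(\epsilon^2(1+x)\big),\qquad
\mathsf C'=-\mathfrak h\nu^2(2c_1x+4c_2x^2)+O(\epsilon^2\Omega^2).
$$

Here $c_2$ is $g_8/4$ or $2(3g_8-8g_7)$, and so is positive. The constant $c_1$ can have either sign.

For $\tau\ge0$, the explicit term in $\mathsf C'$ can be positive only on a bounded range of $x$. Along the linear flow we therefore have the one-sided bounds

$$
(\ln\mathsf H_2^+)',\ (\ln\omega^2)'\ \lesssim\ \epsilon^2+\frac{\mathfrak hx}{(1+x)^3}\qquad(\tau\ge0).\tag{5.4}
$$

Both logarithmic derivatives are bounded in absolute value at all times.

The last term in (5.4) records the passage of a mode through the Lorentz-violating scale. We absorb it with the weight

$$
W=\exp\Big[-\frac{\Gamma}{(1+x)^2}\Big],\qquad (\ln W)'=-\frac{4\Gamma\mathfrak hx}{(1+x)^3}.
$$

Let $E_j(Z)$ be the sum, or spectral integral, of $2W\omega^{2j}\mathsf H_2^+$ over all modes. Choose $\Gamma$ large. Then for $j=k,k+1$ we have $E_j\asymp\|Z\|_j^2$, and along the linear flow

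$$
E_j'\lesssim\epsilon^2E_j\quad(\tau\ge0),\qquad |E_j'|\lesssim E_j\quad(\tau\in\mathbb R).\tag{5.5}
$$

We will also need the bound

$$
|W-1|\,\Omega\lesssim\frac{\nu}{1+\epsilon^2\nu^2}\le\frac a2.\tag{5.6}
$$

### B. Nonlinear energy

The nonlinearity loses one order in the scale $X^j$, so (5.5) alone does not close the estimates. We recover this order from the Hamiltonian structure. The computations below are made for the smooth approximate solutions of Appendix B, with constants independent of the approximation.

The symplectic form

$$
\varpi(Z_1,Z_2)=\langle\mathsf q_1,\mathsf p_2\rangle-\langle\mathsf p_1,\mathsf q_2\rangle
$$

identifies $X^{-j-1}$ with the dual of $X^j$. Define

$$
F=L_+Z+\mathcal N,\qquad D=\partial_Z\mathcal N,\qquad T=L_++D,
$$

so that $Z'=F+L_0Z$. Since $\mathcal N$ is a Hamiltonian vector field, the form $\varpi(D\,\cdot,\cdot)$ is symmetric. The same holds for the total time derivative $D'$.

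Assume that $\|Z\|_k$ and $\epsilon\|Z\|_{k+1}$ are small. Lemma 1 and (4.9) give

$$
\|\mathcal N\|_k+\|\partial_\tau\mathcal N\|_k\lesssim\epsilon\|Z\|_{k+1}^2,\qquad
\|D\|_{X^{k+1}\to X^k}\lesssim\epsilon\|Z\|_{k+1}.\tag{5.7}
$$

They also give, for $j=k$,

$$
\|D\|_{X^j\to X^{j-1}}\lesssim\epsilon\|Z\|_k,\qquad
\|D'\|_{X^j\to X^{j-1}}\lesssim\epsilon\|Z\|_{k+1}.\tag{5.8}
$$

The second bound uses $\|Z'\|_k\lesssim\|Z\|_{k+1}$. By symmetry and duality, (5.8) also holds for $j=-k$. By interpolation it holds for all $|j|\le k$.

Now set $Y=T^kF$. Differentiation gives

$$
Y'=TY+R,\qquad R=T^k(TL_0Z+\partial_\tau F)+\sum_{i=0}^{k-1}T^iT'T^{k-1-i}F.\tag{5.9}
$$

In the sum, $T'$ acts on $X^{i+1}$ with $i+1\le k$, so (5.8) applies. The operators $L_+$ and $L_+'$ are uniformly bounded from $X^j$ to $X^{j-1}$ for every $j$.

Let $Y_1=L_+^{k+1}Z$ and $R_1$ be the parts of $Y$ and $R$ that are linear in $Z$. Then

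$$
\begin{gathered}
\|Y_1\|_0\asymp\|Z\|_{k+1},\qquad \|R_1\|_0\lesssim\|Z\|_{k+1},\\
\|Y-Y_1\|_0+\|R-R_1\|_0\lesssim\epsilon\|Z\|_{k+1}^2.
\end{gathered}\tag{5.10}
$$

**Lemma 2.** *Under the above smallness assumption, the energy*

$$
\mathcal E=\varpi\big((L_+W+D)Y,\,Y\big)
$$

*satisfies $\mathcal E\asymp\|Z\|_{k+1}^2$ and $|\mathcal E'|\lesssim\mathcal E$. For $\tau\ge0$,*

$$
\mathcal E'\lesssim\big(\epsilon^2+\|Z\|_k+\epsilon\|Z\|_{k+1}\big)\,\mathcal E.\tag{5.11}
$$

*Proof.* We have $\varpi(L_+WY_1,Y_1)=E_{k+1}(Z)$. The norm equivalence then follows from (5.10) and from (5.8) with $j=0$.

To differentiate $\mathcal E$, write $L_+W+D=T+L_+(W-1)$. Antisymmetry gives $\varpi(TY,TY)=0$. Since $W$ is a scalar on each mode, it also gives $\varpi(L_+(W-1)Y,L_+Y)=0$. These cancellations remove the terms that would lose derivatives, leaving

$$
\begin{aligned}
\mathcal E'={}&\varpi\big((L_+W)'Y,Y\big)+2\varpi(L_+WY,R)\\
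&+\varpi(D'Y,Y)+2\varpi(DY,R)\\
&+2\varpi\big(L_+(W-1)Y,\,DY\big).
\end{aligned}\tag{5.12}
$$

In the first line, replace $(Y,R)$ by $(Y_1,R_1)$. By (5.10), the error is $O(\epsilon\|Z\|_{k+1}^3)$. Along the linear flow $Y_1'=L_+Y_1+R_1$, so the resulting expression is exactly the derivative of $E_{k+1}$ along that flow. It is controlled by (5.5).

The second line is $O(\epsilon\|Z\|_{k+1}^3)$ by (5.8).

For the third line, (5.6) and (5.8) give the bound

$$
\|L_+(W-1)Y\|_0\,\|DY\|_{-1}\lesssim a\|Y\|_0\cdot\epsilon\|Z\|_k\|Y\|_0=\|Z\|_k\|Y\|_0^2.
$$

Adding the three contributions proves the lemma. ∎

### C. Control of the entire evolution

After gauge fixing, the initial data obey $\|Z\|_{k+1}\lesssim a(\tau_0)\delta$. Between the initial slice and the bounce we use $|\mathcal E'|\lesssim\mathcal E$. By (3.4), the resulting growth is at most a fixed power of $a(\tau_0)/a_T$.

Choose $M$ to exceed this power by at least one. A continuity argument then gives $\|Z\|_{k+1}\lesssim\delta_1$ on this interval, and in particular at $\tau=0$.

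For $\tau\ge0$, assume on some interval starting at the bounce that

$$
\|Z\|_k\le K\delta_1,\qquad \|Z\|_{k+1}\le K\delta_1(a/a_T)^{1/4}.\tag{5.13}
$$

Since $\epsilon^2$ is integrable, (5.11) gives

$$
\|Z\|_{k+1}\le C\delta_1e^{CK\delta_1\tau},
$$

with $C$ independent of $K$. At one order lower, $\mathcal N$ can be treated as a source. Equations (5.5) and (5.7) give

$$
\|Z(\tau)\|_k\le C\delta_1+C\int_0^\tau\epsilon\|Z\|_{k+1}^2\,d\tau
\le C\delta_1+CK^2\delta_1^2\,a_T^{-1/2}\int_0^\infty a^{-1/2}d\tau.
$$

The last integral is finite. Choose first $K$ large, and then $\delta_0$ small enough that $CK\delta_0\le\mathfrak h_\infty/4$ and the quadratic term is at most $\delta_1$. Both inequalities in (5.13) are then strictly improved, so they hold for all $\tau\ge0$. Time reversal gives them for $\tau\le0$.

Appendix B turns these bounds into a unique global solution. Since $(q,p)=Z/a$, Lemma 1 gives statement 1 of Theorem 1. Applied at order $k-1$, it also gives

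$$
\|(h',w')\|_{H^{k-1}}\lesssim\delta_1\epsilon.\tag{5.14}
$$

### D. Absence of singularities

Inverting the definition of $\pi^{ij}$ gives

$$
a\mathcal K^i{}_j=\mathfrak h\,\delta^i_j+\frac1\mu\Big(w^i{}_j-\frac\lambda\kappa\delta^i_j\operatorname{tr}w\Big).\tag{5.15}
$$

Along a normal curve, $a\mathcal K-3\mathfrak h$ and its derivative are $O(\delta_1)$, by statement 1 and (5.14). Near $\tau=0$ we have $\mathfrak h'>0$, and elsewhere $|\mathfrak h|$ is bounded below. This proves statement 2.

The Gauss, Codazzi and Ricci equations express the frame components of the Riemann tensor as $a^{-2}$ times bounded functions of $\mathfrak h$, $\mathfrak h'$, $h'$, $w'$ and of $(h,w,\alpha,\beta)$ with at most two spatial derivatives. All of these are bounded, which proves statement 3.

Finally, take a future-directed causal geodesic with affine parameter $s$. Write its tangent as $U\mathbf n+u_\perp$, where $\mathbf n$ is the unit normal and $|u_\perp|\le U$. Then

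$$
\frac{d\tau}{ds}=\frac UN,\qquad
\frac{d\ln U}{d\tau}=-\frac{N\mathcal K_{ij}u_\perp^iu_\perp^j}{U^2}-\frac{u_\perp^i\partial_iN}{U}.
$$

The right side of the second equation is bounded, and so is the coordinate speed of the geodesic. The geodesic therefore extends to all $\tau$.

For $\tau\ge0$, Eq. (5.15) and statement 1 give $d\ln U/d\tau\lesssim\delta_1\epsilon$, which is integrable. Hence $U$ is bounded above, and $s=\int N\,d\tau/U$ diverges. The past direction follows by time reversal. This completes the proof of Theorem 1. ∎

### E. Sharpness of the conditions

**Theorem 2.** *Assume $\lambda>1$, $\varsigma>0$ and (3.2). Suppose that $P_T$ or $P_S$ is negative at some $x>0$. Then there is a $c>0$ such that, for every sufficiently large $\nu$, a linear mode is amplified by at least $e^{c\nu}$ between the bounce and a time at which $a\asymp\nu$. In particular, the linearized equations obey no uniform-in-time Sobolev estimate, even with a finite loss of derivatives.*

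*Proof.* Choose $0<x_1<x_2$ such that the polynomial is negative on $[x_1,x_2]$. Let $[\tau_1,\tau_2]$ be the interval of the expanding phase during which $x\in[x_1,x_2]$. Its length tends to $\ln(x_2/x_1)/(2\mathfrak h_\infty)$ as $\nu\to\infty$, and on it $a\asymp\nu$.

On this interval, (4.10) and (4.11) give $\mathsf A\ge c_0$, $\mathsf C\le-c_0\nu^2$ and $\mathsf B=O(1)$ for some $c_0>0$. The equations

$$
\mathsf q'=2\mathsf A\mathsf p+2\mathsf B\mathsf q,\qquad \mathsf p'=-2\mathsf C\mathsf q-2\mathsf B\mathsf p
$$

preserve the quadrant $\mathsf q,\mathsf p>0$. In that quadrant,

$$
(\nu\mathsf q+\mathsf p)'\ge\big(2c_0\nu-O(1)\big)(\nu\mathsf q+\mathsf p).
$$

The propagator $\mathcal U(\tau_2,\tau_1)=\mathcal U(\tau_2,0)\,\mathcal U(\tau_1,0)^{-1}$ thus has norm exponentially large in $\nu$. A $2\times2$ matrix of unit determinant has the same norm as its inverse. Hence one of $\mathcal U(\tau_1,0)$ and $\mathcal U(\tau_2,0)$ is exponentially large. Passing from $Z$ to $(q,p)$ costs only a factor $a\asymp\nu$. ∎

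## VI. Summary and discussions

We have shown that the bounces with $\Lambda=0$ avoid the singularity for an open set of inhomogeneous initial data. In the range $\lambda>1$, $\varsigma>0$, and apart from borderline cases, their stability is decided by the two flat-space polynomials (2.2). The couplings $g_4,g_5,g_6$ matter only through the existence of the bounce. The decay rate $1/a$ cannot be improved at linear order, because by (5.2) each mode of $Z$ tends to an undamped oscillation.

Theorem 1 covers both $\Lambda=0$ bounces in Table II of Ref. [9]. Their polynomials are

$$
\begin{aligned}
\text{(ii)}:\quad &P_T=1+\tfrac18x+3x^2,&&P_S=\tfrac13-\tfrac5{72}x+17x^2,\\
\text{(iii)}:\quad &P_T=1-\tfrac13x+x^2,&&P_S=3-\tfrac{13}9x+3x^2,
\end{aligned}
$$

and all four have negative discriminant.

The theorem also enlarges the stable region. Reference [9] imposed $\lambda>2$ in open universes and sought positive effective squared masses at all times. Neither is needed for classical stability, and $\lambda$ may be arbitrarily close to its general-relativistic value. Long scalar modes may then have $\mathsf A<0$ near the bounce. This affects only a bounded range of modes for a bounded time, and the Hamiltonian equations remain regular there. We make no claim about the quantum effects of this temporary ghost.

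On the backreaction question of Ref. [9], condition (5.1) gives a sufficient bound: the initial amplitude need only be small as a power of $a_T/a(\tau_0)$. We have not optimized that power or the Sobolev order. Our results do not cover $\Lambda\ne0$, oscillating universes, matter, or higher-order terms in $\Phi_i$.

## Appendix A: Gauge conditions and the omitted equations

**Reaching the gauge.** Let $\varphi_X(y)=\exp_yX(y)$. Consider the divergence of the $\gamma$-traceless part of $\varphi_X^*(\gamma+h)$. As a function of $(X,h)$, this is a $C^1$ map from $H^{3k+8}\times H^{3k+8}$ to $H^{3k+6}$. Its derivative in $X$ at the origin is the isomorphism $\operatorname{div}\mathbb L$. The implicit function theorem gives a diffeomorphism after which $h\perp\operatorname{im}\mathbb L$ and all fields are $O(\delta)$ in $H^{3k+7}$.

For closed $\Sigma$, the remaining condition in (4.5) is

$$
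\int\big(\gamma_{ij}w^{ij}-\tfrac32\kappa\mathfrak h\,\gamma^{ij}h_{ij}\big)=0.
$$

Hold $(g,\pi)$ fixed and vary the time label in (4.1). At the background, $\partial_\tau h=-2\mathfrak h\gamma$ and $\partial_\tau w=-\frac12\sigma\gamma^{-1}$. The derivative of the left side is therefore $3d\operatorname{Vol}\Sigma$, which is bounded below. A shift of $\tau_0$ by $O(\delta)$ enforces the condition and preserves the spatial gauge.

The lapse and momentum constraints do not involve $\beta$. In the closed case they are also invariant under constant rescalings of $\psi$, which we fix by $\int\alpha=0$. The first and third entries of (4.8) then show that they determine $(\xi,\rho,\alpha)$ uniquely near the background. The given data thus agree with those of Lemma 1, up to the normalization of the lapse.

**The omitted equations.** Define

$$
\mathcal E_w=h'-\frac{\delta I}{\delta w},\qquad \mathcal E_h=-w'-2\mathfrak hw-\frac{\delta I}{\delta h}.
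$$

A solution of the reduced system satisfies the lapse and momentum constraints. Stationarity in $p$ and $\xi$ gives $\mathcal E_w=c\gamma$ for some $c(\tau)$. Stationarity in $q$ and $\rho$ then gives

$$
\mathcal E_h=\mathbb L\eta-\tfrac32\kappa\mathfrak h\,c\,\gamma
$$

for some vector field $\eta$. On $\mathbb H^3$, $c=0$.

Because the constraints hold, invariance under spatial diffeomorphisms yields

$$
\langle\mathcal E_h,\mathcal L_X\hat g\rangle+\langle\mathcal E_w,\mathcal L_Xw\rangle=0,
$$

where $w$ is differentiated as a density. On $\mathbb H^3$ this extends by density from compactly supported $X$ to all $X\in H^1$. For closed $\Sigma$, invariance under time reparametrizations also yields

$$
\langle\mathcal E_h,\,h'+2\mathfrak h\hat g\rangle+\big\langle\mathcal E_w,\,w'+\tfrac12\sigma\mu\hat g^{-1}\big\rangle=0.
$$

Take $X=\eta$. If the perturbations in the second slots are set to zero, the two left sides become $\|\mathbb L\eta\|^2$ and $-3d\,c\operatorname{Vol}\Sigma$. Using (4.4) and the lower bound on $d$, we obtain

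$$
\|\eta\|_{H^1}+|c|\lesssim\big(\|(h,w)\|_{C^1}+\|(h',w')\|_{L^2}\big)\big(\|\eta\|_{H^1}+|c|\big).
$$

The first factor on the right is small by statement 1 and (5.14). Hence $\eta=0$ and $c=0$, and all field equations hold.

## Appendix B: Existence and uniqueness

Let $\Pi_n$ be the spectral projection onto $\nu\le n$. Consider

$$
Z_n'=LZ_n+\Pi_n\mathcal N(\tau,Z_n),
$$

with the projected initial data. This is an ordinary differential equation in the range of $\Pi_n$, on which all the norms $X^j$ are equivalent. It is generated by the restriction of $\mathsf H$ to that range.

The projection commutes with $L_+$, $L_0$ and $W$, and has norm one on each $X^j$. The estimates of Secs. V B and V C therefore hold with $\mathcal N$ replaced by $\Pi_n\mathcal N$, uniformly in $n$. In particular, each $Z_n$ exists globally and obeys (5.13).

Fix a bounded time interval containing the initial time. For $n'>n$, the difference $\Delta=Z_n-Z_{n'}$ satisfies

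$$
\Delta'=\bar T\Delta+L_0\Delta+r,\qquad
\bar T=L_++\int_0^1\partial_Z\mathcal N(\tau,Z_{n'}+s\Delta)\,ds.
$$

The error $r$ consists of the parts of $\mathcal N(Z_n)$ and $\mathcal N(Z_{n'})$ removed by the projections. By (5.7), $\|r\|_0=O(1/n)$ on the interval.

The estimates (5.8) apply to $\bar T-L_+$. Thus $\varpi(\bar T\Delta,\Delta)\asymp\|\Delta\|_0^2$. Using $\varpi(\bar T\Delta,\bar T\Delta)=0$, we find

$$
\frac d{d\tau}\varpi(\bar T\Delta,\Delta)=O\big(\|\Delta\|_0^2+\|r\|_0\|\Delta\|_0\big).
$$

The initial difference is also $O(1/n)$ in $X^0$. By Gronwall's inequality, $Z_n$ is Cauchy in $C(X^0)$. Interpolation with the uniform $X^{k+1}$ bound gives convergence in $C(X^k)$.

The limit solves (4.9) and obeys (5.13). By the equation and Lemma 1, it belongs to $C^1(X^{k-1})\cap C^2(X^{k-2})$. Since $k-2\ge3$, Lemma 1 and Sobolev embedding show that the spacetime metric is $C^2$ and that the field equations hold classically.

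The same difference estimate, with $r=0$, gives uniqueness among solutions for which $\epsilon\|Z\|_{k+1}$ remains small.
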